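\documentclass[11pt,reqno]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def \proof {\noindent {\bf Proof.}\ \ }
\def \remarks {\noindent {\bf Remarks.}\ \ }
\def \endproof {{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\def \R {\mathbb{R}}
\def \P {\mathbb{P}}
\def \OO {\mathcal{O}}
\def \NN {\mathcal{N}}
\def \diam {{\rm diam}}

\begin{document}
\title{Random intersections of two convex bodies \\
via the Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Vershynin \cite{V} showed that one bounded section in each of two
symmetric convex bodies $K, L \subset \R^n$ is enough to control
$K \cap UL$ for most rotations $U$. Rudelson and Vershynin \cite{RV}
made the estimate polynomial in the ratio of the dimensions. Their theorem says that
if the sections have diameters at most $1$ and dimensions at least $k$ and $n-ak$,
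where $0 < a < 0.03$, then
\begin{equation}                    \label{RV}
  \P \big\{ \diam(K \cap UL) > tn/k \big\} < (ct)^{-k/16}
  \ \ \ \text{for all } t > C(n/k)^{Ca},
\end{equation}
with absolute constants $C, c > 0$. Both papers rest on a deep topological result,
Gromov's isoperimetry of waists \cite{G}. More direct arguments are known
when one of the two bodies is a subspace, see \cite{GMT, LPT} and the recent
account in \cite{GLTV}.

This note gives a short proof of \eqref{RV} that uses neither topology nor duality.
The waist theorem is replaced by one integration by parts and the classical
Poincar\'e inequality. The estimate also comes out stronger.

\begin{theorem}                     \label{main}
  Let $0 \le m < k \le n$ be integers and let $K, L$ be symmetric convex
  bodies in $\R^n$. Suppose that $K \cap E$ and $L \cap F$ have diameters at most $1$
  for some subspaces $E$ of dimension $k$ and $F$ of codimension $m$.
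  If $U$ is uniformly distributed in $\OO(n)$, then for every $r \ge 2$
  \begin{equation}                  \label{general}
    \P \big\{ \diam(K \cap UL) > r \big\}
    \le \big( C_0 \sqrt{n/k} \, \big)^k \, r^{m-k},
  \end{equation}
  where $C_0$ is an absolute constant. In particular, if $m \le k/2$,
  then for every $t \ge 2$
  \begin{equation}                  \label{special}
    \P \big\{ \diam(K \cap UL) > tn/k \big\} \le (C_0^2/t)^{k/2}.
  \end{equation}
\end{theorem}

\remarks
{\bf 1.} Theorem \ref{main} contains the whole of \eqref{RV}.
Under the hypotheses of \eqref{RV} we may shrink the section of $K$ to dimension
exactly $k$, and the section of $L$ has codimension $m \le ak < k/2$.
Take $C = C_0^2$ and $c = 1/C$. Every $t$ allowed in \eqref{RV} then has $ct > 1$,
so \eqref{special} bounds the probability by $(ct)^{-k/2} < (ct)^{-k/16}$.

{\bf 2.} Any $a < 1$ is now admissible. If $m \le ak$, then \eqref{general} gives
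$$
\diam(K \cap UL) \le \big( e C_0 \sqrt{n/k} \, \big)^{1/(1-a)}
$$
with probability at least $1 - e^{-k}$. Litvak, Pajor and Tomczak-Jaegermann \cite{LPT}
obtained the same power of $n/k$ for the intersection of $L$ with a random
subspace of codimension $k$.

\medskip

We write $D$ for the Euclidean unit ball, $d(x,K)$ for the Euclidean distance
from $x$ to $K$, and $\gamma_n$, $\gamma_E$ for the standard Gaussian measures
on $\R^n$ and on a subspace $E$. The one result that we quote is the following
Poincar\'e inequality. {\em If $\varphi : \R^n \to \R$ is convex and $\mu$ is the
probability measure proportional to $e^{-\varphi} \, d\gamma_n$, then every Lipschitz
function $f$ with $\int f \, d\mu = 0$ satisfies}
\begin{equation}                    \label{poincare}
  \int f^2 \, d\mu \le \int |\nabla f|^2 \, d\mu.
\end{equation}
For smooth $\varphi$ and $f$ this is a case of the Brascamp--Lieb inequality
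\cite[Theorem~4.1]{BL}, and the general case follows by mollification.

The key step is to compare the Gaussian distance to a body with the Gaussian
distance to its section.

\begin{lemma}                       \label{section}
  For every symmetric convex body $K$ in $\R^n$, every subspace $E$
  and every $\lambda > 0$,
  $$
  \int_{\R^n} e^{-\lambda d(x,K)^2} \, d\gamma_n(x)
  \le \int_E e^{-\lambda d(x,K \cap E)^2} \, d\gamma_E(x).
  $$
\end{lemma}

As $\lambda \to \infty$ this becomes $\gamma_n(K) \le \gamma_E(K \cap E)$,
a well-known consequence of Anderson's inequality \cite{A}. We have not seen
the version with finite $\lambda$ stated before. To prove it, we stretch $K$ into the
cylinder over $K \cap E$ and check that the integral can only grow.
Differentiating along linear images of a body and then applying a Poincar\'e inequality
is a device familiar from the proof of the (B)-theorem by
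Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}.

\medskip

\proof
Choose orthonormal coordinates in which $E = \R^k$. Let $P$ and $Q$ be the
orthogonal projections onto $E$ and $E^\perp$, and put
$$
K_s = (P + e^s Q) K, \ \ \
Z(s) = \int e^{-\lambda d(x,K_s)^2} \, d\gamma_n(x).
$$
We claim that $Z$ is nondecreasing. Fix $s$, let $p = p(x)$ be the point of $K_s$
nearest to $x$, and let $u = x - p$. Note that $|p|, |u| \le |x|$.
The function $d(x,K_s)^2 = \min_{z \in K} |x - (P + e^s Q) z|^2$ is a minimum over
a fixed compact set, attained at a unique point. It can therefore be differentiated
with the minimizer held fixed:
$$
\nabla_x \, d(x,K_s)^2 = 2u, \ \ \
\partial_s \, d(x,K_s)^2 = -2 \langle Qp, u \rangle.
$$
If $\mu$ is the probability measure proportional to
$e^{-\lambda d(x,K_s)^2} \, d\gamma_n$, this yields
$$
Z'(s) = 2 \lambda Z(s) \sum_{i > k} \int p_i u_i \, d\mu.
$$

We show that each term is nonnegative. By convexity of $K_s$ we have
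$\langle p(x) - p(y), u(x) - u(y) \rangle \ge 0$ for all $x,y$.
Since $p + u$ is the identity map, it follows that $p - u = 2p - x$ is $1$-Lipschitz.
Thus $|2 \nabla p_i - e_i|^2 \le 1$ almost everywhere, that is,
$|\nabla p_i|^2 \le \partial_i p_i$. The function $p_i$ is odd and $\mu$ is even,
so $\int p_i \, d\mu = 0$. Apply \eqref{poincare} with the convex function
$\varphi = \lambda d(\cdot,K_s)^2$, and then integrate by parts:
$$
\int p_i^2 \, d\mu
\le \int |\nabla p_i|^2 \, d\mu
\le \int \partial_i p_i \, d\mu
= \int p_i \, (x_i + 2\lambda u_i) \, d\mu.
$$
As $x_i = p_i + u_i$, this says that $(1 + 2\lambda) \int p_i u_i \, d\mu \ge 0$,
and the claim is proved.

Now fix $x$ and let $s \to \infty$. The nearest points $p \in K_s$ stay bounded.
Let $y$ be any of their limit points. Since $(P + e^{-s} Q) p \in K$, we have
$Py \in K \cap E$, and so $|x - y| \ge |Px - Py| \ge d(Px, K \cap E)$. Hence
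$\liminf_{s \to \infty} d(x,K_s) \ge d(Px, K \cap E)$. The integrands are bounded by $1$,
so Fatou's lemma gives
$$
Z(0) \le \lim_{s \to \infty} Z(s)
\le \int e^{-\lambda d(Px, K \cap E)^2} \, d\gamma_n(x).
$$
This is the required inequality, because $P$ maps $\gamma_n$ to $\gamma_E$.
\endproof

For $L$ we need only a volumetric net. Coverings of this kind appear in \cite{LPT}
and, in dual form, in \cite[Lemma~2]{RV}.

\begin{lemma}                       \label{net}
  Let $L$ be a symmetric convex body in $\R^n$ with $\diam(L \cap F) \le 1$
  for a subspace $F$ of codimension $m$, and let $R \ge 1$. Then the set
  $S = \{ x \in L : |x| = R \}$ has a subset $\NN$ with $|\NN| \le (R+1)^m$
  and $S \subseteq \NN + 4D$.
\end{lemma}

\proof
If $m = 0$ then $S$ is empty, so let $m \ge 1$. Take a maximal subset $\NN$ of $S$
with all mutual distances greater than $4$. Then $S \subseteq \NN + 4D$.
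Let $B = L \cap RD$ and let $T$ be the orthogonal projection with kernel $F$.
The sets $T(z + R^{-1} B)$, $z \in \NN$, are disjoint. Indeed, if those for $z$ and $z'$
meet, then for some $b, b' \in B$
$$
z - z' + R^{-1} (b - b') \in 4L \cap F \subseteq 2D,
$$
so $|z - z'| \le 4$ and $z = z'$. All these sets lie in $(1 + R^{-1}) TB$, and a
comparison of $m$-dimensional volumes gives $|\NN| \, R^{-m} \le (1 + R^{-1})^m$.
\endproof

\medskip

\noindent {\bf Proof of Theorem \ref{main}. }
As in \cite{V, RV}, we take a union bound over a net. Put $R = r/2$ and let $\NN$
be given by Lemma \ref{net}, so that $|\NN| \le r^m$. If the symmetric convex
set $K \cap UL$ has diameter greater than $r$, it contains a point $x$ with $|x| = R$.
Then $U^{-1} x$ is within distance $4$ of some $z \in \NN$, whence $Uz \in K + 4D$.
Each $Uz$ is uniformly distributed on the sphere of radius $R$. Therefore
\begin{equation}                    \label{union}
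  \P \big\{ \diam(K \cap UL) > r \big\} \le r^m q,
  \ \ \ \text{where} \ \ \
  q = \P \{ R\theta \in K + 4D \}
\end{equation}
and $\theta$ is uniform on the unit sphere.

To estimate $q$, write $\theta = g/|g|$ with $g$ a standard Gaussian vector, and set
$\delta = \sqrt{2n}/R$. The event $|g| \le \delta R$ is independent of $\theta$ and has
probability at least $1/2$ by Markov's inequality. On this event, $R\theta \in K + 4D$
implies $g \in \delta (K + 4D)$. By Markov's inequality again and
Lemma \ref{section} for the body $\delta K$, for every $\lambda > 0$ we get
$$
\frac{q}{2}
\le \P \{ d(g, \delta K) \le 4\delta \}
\le e^{16 \lambda \delta^2} \int_E e^{-\lambda d(x, \delta K \cap E)^2} \, d\gamma_E(x).
$$
Since $\delta K \cap E \subseteq \delta D$, we have
$d(x, \delta K \cap E)^2 \ge |x|^2/2 - \delta^2$. The last integral is thus at most
$e^{\lambda \delta^2} (1 + \lambda)^{-k/2}$. The choice
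$\lambda = k/\delta^2 = k r^2/(8n)$ gives
$$
q \le 2 e^{17k} \Big( \frac{8n}{k r^2} \Big)^{k/2}
\le \Big( \frac{C_0 \sqrt{n/k}}{r} \Big)^k
\ \ \ \text{with } C_0 = 6 e^{17}.
$$
Together with \eqref{union} this proves \eqref{general}. If $m \le k/2$,
then $r^{m-k} \le r^{-k/2}$, and \eqref{special} is the case $r = tn/k$.
\endproof

\end{document}
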